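# Bockstein Spectral Sequences and Uniform Quotients of Tame Galois Groups: Short Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Feuerpfeil proved that a uniform pro-$p$ group and its Lie algebra have the same Bockstein spectral sequence. He used this to find triples $S$ of tame places for which $G_{K,S}$ has no nontrivial uniform quotient, either with prescribed norms modulo $p^k$ or with $G_{K,S}$ infinite.

We give short proofs of all three theorems. The comparison comes from a direct map of cochain complexes. The arithmetic theorems turn out not to need it, since they follow from evaluating the Killing form on the tame relations. This also removes a restriction on the rank of the linking matrix.

**Keywords.** Uniform Fontaine–Mazur conjecture, linking numbers, Killing form, Bockstein spectral sequences

**MSC2020.** Primary: 11F80. Secondary: 11R37, 20J06, 17B56

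## Introduction

Let $K$ be a number field and $p$ a prime. A finite place $v$ of $K$ is *tame* if its norm satisfies $Nv\equiv1\pmod p$. For a finite set $S$ of tame places, let $K_S$ be the largest pro-$p$ extension of $K$ unramified outside $S$, and put $G_{K,S}=\operatorname{Gal}(K_S/K)$. Conjecture 5a of J.-M. Fontaine and B. Mazur [FM] predicts the following.

**Conjecture** (uniform Fontaine–Mazur). *Every uniform quotient of $G_{K,S}$ is trivial.*

As in [F], a pro-$p$ group whose uniform quotients are all trivial is said to have the *uFM property*.

J. Labute [La2] studied the problem over $\mathbb Q$ for primes not congruent to $1$ modulo $p^2$, using an $\mathbb F_p$-Lie algebra built from linking numbers. J. Feuerpfeil [F] reached triples of places with arbitrary norms. He deduces a comparison of Bockstein spectral sequences from the integral Lazard isomorphism of A. Huber, G. Kings and N. Naumann [HKN]. He then combines it with a classification of three-dimensional Lie lattices and a table of sixteen cases. We reprove the three main theorems of [F] without that isomorphism, that classification or that table.

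### Strategy

The first theorem is cohomological.

**Theorem A** ([F, §2.3]). *The Bockstein spectral sequences of a uniform pro-$p$ group $U$ and of its $\mathbb Z_p$-Lie algebra $\mathfrak g$ are naturally isomorphic.*

For odd $p$, we evaluate cochains of the enveloping algebra of $p^{-1}\mathfrak g$ at the elements $(g-1)/p$, for $g\in U$. This gives a map from Lie algebra cochains to group cochains. Only its effect on the first page has to be checked, and that page was computed by M. Lazard. The rescaled enveloping algebra also goes back to Lazard's saturations [Lz], which underlie [HKN].

The other two theorems are arithmetic. In both, **$p$ is odd, is unramified in $K$, and does not divide the class number of $K$**. The linking matrix $L$ of a triple is recalled in (1.3).

**Theorem B** (cf. [F, §4.2]). *Let $a_1,a_2,a_3$ be nonzero integers, let $k\ge1$ and let $0\le r\le3$. There are infinitely many triples $S=\{v_1,v_2,v_3\}$ of tame places such that $Nv_i\equiv1+pa_i\pmod{p^k}$, $\operatorname{rk}L=r$, and $G_{K,S}$ has the uFM property.*

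The statement in [F] requires $r\ge2$ when $p^2$ divides every $a_i$. We do not need this assumption.

**Theorem C** ([F, §4.4]). *For infinitely many triples $S$ of tame places, $G_{K,S}$ is an infinite group with the uFM property.*

The method of [F] truncates the relations of $G_{K,S}$ and recovers congruences from higher Bocksteins. We keep the tame relation $yxy^{-1}=x^{Nv}$ intact, as in Grothendieck's proof of the $\ell$-adic monodromy theorem. In a uniform quotient it becomes the equation
$$[\log y,\log x]=\log(Nv)\,\log x.$$
The symmetry of the Killing form then gives an exact $p$-adic version of a congruence of Labute [La2, §1]. This one identity suffices for Theorem C, and for Theorem B with $r\ge1$. For $r=0$ we use the same form, and choose the third place so that its Frobenius is a commutator.

Our choice of places is a variant of a known Chebotarev argument (see [La1, Prop. 6.1], [FHL, §2] and [F, §1.3]). To prove infinitude we follow [F], which follows F. Hajir and C. Maire [HM], and apply the Golod–Shafarevich inequality over a cyclic extension. Both arguments are given in full.

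### Structure of the paper

Section 1 contains the arithmetic preparation. Section 2 recalls the Lie theory of uniform groups and proves Theorem A. Section 3 gives the criterion for the uFM property, and Section 4 deduces Theorems B and C. These two theorems are independent of Section 2.2.

## 1. The groups $G_{K,S}$ and linking numbers

In this section $K$ and $p$ are as in Theorems B and C. We write $\Phi(G)$ for the Frattini subgroup of $G$, and $\nu_p$ for the $p$-adic valuation. Generation and normal closures $\langle\!\langle\,\cdot\,\rangle\!\rangle$ are understood topologically.

### 1.1. Class field theory

Let $E$ be a number field and $\Sigma$ a finite set of tame places of $E$, with residue fields $k_w$. The group $G_{E,\Sigma}^{\rm ab}$ is the $p$-part of the ray class group $\mathrm{Cl}_\Sigma(E)$ modulo the product of the places in $\Sigma$. In particular it is finite. There is an exact sequence
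$$\mathcal O_E^\times\to\prod_{w\in\Sigma}k_w^\times\to\mathrm{Cl}_\Sigma(E)\to\mathrm{Cl}(E)\to1.\tag{1.1}$$

Let $D>1$ be a power of $p$. Suppose that $v$ is a place of $K$ such that $D\mid Nv-1$ and every unit of $K$ is a $D$-th power modulo $v$. The class number $h$ of $K$ is prime to $p$, so (1.1) gives
$$\mathrm{Cl}_{\{v\}}(K)\otimes\mathbb Z/D\cong k_v^\times/k_v^{\times D}.$$
Hence $K$ has a cyclic extension of degree $D$ ramified exactly at $v$.

If this hypothesis holds for $D=p$, we call $v$ *admissible* and denote the extension by $K(v)$. For each finite place $w$, choose a generator $\pi_w$ of $\mathfrak p_w^h$. For $w\ne v$, the same isomorphism shows that
$$w\text{ splits in }K(v)\iff\pi_w\text{ is a $p$-th power modulo }v.\tag{1.2}$$

### 1.2. Linking numbers

Let $S=\{v_1,\dots,v_n\}$ consist of admissible places, and put $G=G_{K,S}$. At a place above $v_i$, choose a generator $x_i$ of the inertia group and a Frobenius lift $y_i$. The ramification is tame, so
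$$y_ix_iy_i^{-1}=x_i^{Nv_i}.$$

The $x_i$ generate $G/\Phi(G)$, hence $G$, because $p\nmid h$. They form a basis of $G/\Phi(G)$, since $x_i$ acts nontrivially on $K(v_j)$ exactly when $i=j$. Define the *linking numbers* $\ell_{ij}\in\mathbb F_p$ by
$$y_i\equiv\prod_jx_j^{\ell_{ij}}\pmod{\Phi(G)}.$$
For $i\ne j$, we have $\ell_{ij}=0$ if and only if $v_i$ splits in $K(v_j)$.

For $n=3$, the matrix considered in [F] is
$$L=\begin{pmatrix}0&-\ell_{13}&\ell_{12}\\ \ell_{23}&0&-\ell_{21}\\ -\ell_{32}&\ell_{31}&0\end{pmatrix}.\tag{1.3}$$
Its rows are the coordinates of the elements $x_i\wedge y_i$ of $\Lambda^2(G/\Phi(G))$. Its rank therefore depends neither on the choices nor on the numbering of $S$.

### 1.3. Realization of linking numbers

**Lemma 1.1.** *Let $T_0\subseteq T$ be finite sets of tame places, $F/K$ a finite Galois subextension of $K_T/K$, and $g\in\operatorname{Gal}(F/K)$. Let $b\equiv1\pmod p$ and $k\ge1$ be integers. There are infinitely many admissible places $v\notin T$ such that:*

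1. *$Nv\equiv b\pmod{p^k}$;*
2. *$g$ is a Frobenius element of $v$ in $F/K$;*
3. *the places of $T$ that split in $K(v)$ are exactly those of $T_0$.*

*Proof.* At a place above $p$, the extension $K(\zeta_{p^k})/K$ is totally ramified with group $(\mathbb Z/p^k)^\times$, while $F/K$ is unramified. So $M=F(\zeta_{p^k})$ has Galois group $\operatorname{Gal}(F/K)\times(\mathbb Z/p^k)^\times$ over $K$. This group is nilpotent, and its element $(g,b)$ fixes $K'=K(\zeta_p)$.

Let $A\subseteq K^\times/K^{\times p}$ be generated by the units and the $\pi_w$ with $w\in T$. Put $M'=K'(\sqrt[p]{A})$. As $[K':K]=p-1$ is prime to $p$, Kummer theory gives $\operatorname{Gal}(M'/K')=\operatorname{Hom}(A,\mu_p)$, and the intermediate fields correspond to the subgroups of $A$. For $1\ne\alpha\in A$, the group of $K'(\sqrt[p]\alpha)/K$ is $\mathbb F_p\rtimes\mathbb F_p^\times$, which is not nilpotent. Hence $M\cap M'=K'$.

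Taking valuations shows that the $\pi_w$ are independent modulo units and $p$-th powers. So there is a $\chi\in\operatorname{Hom}(A,\mu_p)$ that is trivial on units and has $\chi(\pi_w)=1$ exactly for $w\in T_0$. Let $\sigma\in\operatorname{Gal}(MM'/K)$ restrict to $(g,b)$ on $M$ and to $\chi$ on $M'$.

By Chebotarev's theorem, $\sigma$ is a Frobenius element of infinitely many places $v\notin T$ not above $p$. These satisfy (1) and (2). If $\alpha$ is a unit or one of the $\pi_w$, then $\alpha$ is a $p$-th power modulo $v$ exactly when $\chi(\alpha)=1$. Thus $v$ is admissible, and (3) follows from (1.2). ∎

**Corollary 1.2.** *Let $k\ge1$ and $b_1,\dots,b_n\equiv1\pmod p$ be given. Prescribe, for each ordered pair $i\ne j$, whether $\ell_{ij}$ vanishes. Then infinitely many tuples $(v_1,\dots,v_n)$ of admissible places with $Nv_i\equiv b_i\pmod{p^k}$ have this pattern.*

*Proof.* Choose the places in turn. To choose $v_j$, apply Lemma 1.1 with $T=\{v_1,\dots,v_{j-1}\}$ and $F=K(v_1)\cdots K(v_{j-1})$. Then $\operatorname{Gal}(F/K)=\prod_{i<j}\operatorname{Gal}(K(v_i)/K)$. For $i<j$, the element $g$ decides which $\ell_{ji}$ vanish, and $T_0$ decides which $\ell_{ij}$ vanish. ∎

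## 2. Bockstein spectral sequences

In this section $p$ is any prime. Put $q=p$ if $p$ is odd, and $q=4$ if $p=2$.

### 2.1. Uniform pro-$p$ groups

A pro-$p$ group $U$ is *uniform* if it is finitely generated, is torsion-free, and satisfies $[U,U]\subseteq U^q$. We use the following standard facts [DDMS, Chapters 4, 6 and 9].

There is a functorially associated $\mathbb Z_p$-Lie algebra $\mathfrak g$, free of finite rank, with $[\mathfrak g,\mathfrak g]\subseteq q\mathfrak g$. There is a homeomorphism $\log:U\to\mathfrak g$, which induces an isomorphism $U/\Phi(U)\cong\mathfrak g/p\mathfrak g$. For $a=\log g$, $b=\log h$ and $\lambda\in\mathbb Z_p$,
$$\log(g^\lambda)=\lambda a,\qquad\log(ghg^{-1})=e^{\operatorname{ad}a}b,\qquad\log(gh)=a+b+\sum_{n\ge2}z_n(a,b).\tag{2.1}$$

The last expression is the Campbell–Hausdorff series. For odd $p$, the term $z_n(a,b)$ is a $\mathbb Z_p$-linear combination of the elements
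$$p^{-(n-2)}\operatorname{ad}(c_1)\cdots\operatorname{ad}(c_{n-2})[a,b],\qquad c_i\in\{a,b\}\tag{2.2}$$
(see [DDMS, Thm. 6.28]).

### 2.2. The comparison map

Let $C$ be a complex of torsion-free $\mathbb Z_p$-modules. The sequence $0\to C\xrightarrow{p}C\to C/p\to0$ gives an exact couple. Its spectral sequence is the *Bockstein spectral sequence* of $C$. It is functorial in $C$ and has first page $H^*(C/p)$.

For $U$ one takes the complex of continuous cochains $(C^*_{\rm cts}(U,\mathbb Z_p),\partial)$. For $\mathfrak g$ one takes the Chevalley–Eilenberg complex $(\mathrm{CE}^*(\mathfrak g),d)$ of alternating $\mathbb Z_p$-valued forms.

We need two classical results.

**Fact 2.1** (Lazard [Lz, V.2.2.6.3 and V.2.2.7.2]). *For uniform $U$, the cup product induces an isomorphism $\Lambda^*H^1(U,\mathbb F_p)\cong H^*(U,\mathbb F_p)$.*

Let $\mathfrak h$ be a $\mathbb Z_p$-Lie algebra that is free of finite rank, and let $I$ be the augmentation ideal of its enveloping algebra. The normalized bar complex is $B^n=\operatorname{Hom}_{\mathbb Z_p}(I^{\otimes n},\mathbb Z_p)$, with
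$$(\delta c)(u_0,\dots,u_n)=\sum_{i=1}^n(-1)^ic(u_0,\dots,u_{i-1}u_i,\dots,u_n).$$

**Fact 2.2** (Cartan–Eilenberg [CE, XIII §7]). *The map $\operatorname{alt}:B^*\to\mathrm{CE}^*(\mathfrak h)$ given by*
$$(\operatorname{alt}c)(\xi_1,\dots,\xi_n)=\sum_\sigma\operatorname{sgn}(\sigma)\,c(\xi_{\sigma1},\dots,\xi_{\sigma n})$$
*is a quasi-isomorphism of complexes.*

**Lemma 2.3.** *There is a map of complexes $s:\mathrm{CE}^*(\mathfrak h)\to B^*$ with $\operatorname{alt}\circ s=\mathrm{id}$.*

*Proof.* By the Poincaré–Birkhoff–Witt theorem, linear forms on $\mathfrak h$ extend to $I$. Since $\operatorname{alt}$ sends their tensor products to their wedge products, it is surjective. Its kernel is therefore acyclic, by Fact 2.2.

The complex $\mathrm{CE}^*(\mathfrak h)$ is bounded and free, so we may define $s$ on bases by descending induction on the degree. Lift a basis element $\omega$ to some $c\in B^*$. Then $\delta c-s(d\omega)$ is a cocycle in the kernel, so it equals $\delta c'$ with $c'$ in the kernel. Put $s\omega=c-c'$. ∎

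*Proof of Theorem A.* Take $\mathfrak h=q^{-1}\mathfrak g\subseteq\mathfrak g\otimes\mathbb Q_p$. This is a Lie algebra because $[\mathfrak g,\mathfrak g]\subseteq q\mathfrak g$. Let $\widehat I$ be the $p$-adic completion of $I$. For $g\in U$, put $\xi_g=q^{-1}\log g\in\mathfrak h$ and
$$u_g=\frac{e^{q\xi_g}-1}{q}=\sum_{m\ge1}\frac{q^{m-1}}{m!}\,\xi_g^m\in\widehat I.$$
The coefficients with $m\ge2$ lie in $p\mathbb Z_p$ and tend to zero. The Campbell–Hausdorff formula gives $e^{q\xi_g}e^{q\xi_h}=e^{q\xi_{gh}}$. Hence
$$u_g\equiv\xi_g\pmod{p\widehat I},\qquad u_{gh}=u_g+u_h+q\,u_gu_h.\tag{2.3}$$

Each $c\in B^n$ extends continuously to a multilinear form on $\widehat I$. Define a continuous cochain on $U$ by
$$(\operatorname{ev}c)(g_1,\dots,g_n)=c(u_{g_1},\dots,u_{g_n}).$$
For $f=\operatorname{ev}c$, let $f_i$ be the value of $f$ at the tuple $(g_0,\dots,g_n)$ with $g_i$ omitted. By (2.3),
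$$(\partial f)(g_0,\dots,g_n)=f_0+\sum_{i=1}^n(-1)^i\Big(f_{i-1}+f_i+q\,c(\dots,u_{g_{i-1}}u_{g_i},\dots)\Big)+(-1)^{n+1}f_n.$$
The terms $f_i$ cancel, so $\partial\circ\operatorname{ev}=q\operatorname{ev}\circ\,\delta$.

For $\omega\in\mathrm{CE}^n(\mathfrak g)$, define $\omega'\in\mathrm{CE}^n(\mathfrak h)$ by $\omega'(\xi_1,\dots,\xi_n)=\omega(q\xi_1,\dots,q\xi_n)$. Since $[q\xi,q\eta]=q\cdot q[\xi,\eta]$, we have $(d\omega)'=q\,d(\omega')$. The two factors $q$ match, and so
$$\Theta:\mathrm{CE}^*(\mathfrak g)\to C^*_{\rm cts}(U,\mathbb Z_p),\qquad\Theta\omega=\operatorname{ev}(s\omega'),$$
is a map of complexes. It induces a morphism of Bockstein spectral sequences.

We compute this morphism on the first page. The differential of $\mathrm{CE}^*(\mathfrak g)$ vanishes modulo $p$, so its first page is
$$\Lambda^*\operatorname{Hom}(\mathfrak g,\mathbb F_p)=\Lambda^*H^1(U,\mathbb F_p).$$
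Let $(\varphi_i)$ be a basis of the dual of $\mathfrak h$. The characters $\chi_i(g)=\varphi_i(\xi_g)\bmod p$ form a basis of $H^1(U,\mathbb F_p)$. Write the restriction of $s\omega'$ to $\mathfrak h^{\otimes n}$ as $\sum c_{i_1\dots i_n}\,\varphi_{i_1}\otimes\dots\otimes\varphi_{i_n}$. Then $\operatorname{alt}\circ s=\mathrm{id}$ and (2.3) give
$$\omega'=\sum c_{i_1\dots i_n}\,\varphi_{i_1}\wedge\dots\wedge\varphi_{i_n},\qquad\Theta\omega\equiv\sum c_{i_1\dots i_n}\,\chi_{i_1}\smile\dots\smile\chi_{i_n}\pmod p.$$

Thus the map on the first page is the isomorphism of Fact 2.1, which is natural in $U$ and independent of $s$. The map on each later page is obtained from the previous one by taking cohomology. So it too is a natural isomorphism. ∎

## 3. Uniform quotients and the uFM property

From now on $p$ is odd, and $[g,h]=ghg^{-1}h^{-1}$ for group elements. The first lemma is needed only for the case $r=0$ of Theorem B.

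**Lemma 3.1.** *Let $U$ be uniform with Lie algebra $\mathfrak g$, and put $J=p[\mathfrak g,\mathfrak g]$. Let $g,h\in U$ have logarithms $a,b$.*

1. *If $a$ and $b$ are linearly dependent modulo $p$, then $\log(gh)\equiv a+b\pmod J$.*
2. *In all cases, $\log[g,h]\equiv[a,b]\pmod J$.*

*Proof.* (1) The hypothesis gives $[a,b]\in J$. Since $J\subseteq p^2\mathfrak g$, every operator $p^{-1}\operatorname{ad}c$ with $c\in\mathfrak g$ preserves $J$. So all the elements (2.2) lie in the closed submodule $J$.

(2) For $m\ge2$ we have $(\operatorname{ad}a)^{m-1}b/m!\in(p^{m-1}/m!)\,\mathfrak g\subseteq p\mathfrak g$. Hence
$$\log(ghg^{-1})=e^{\operatorname{ad}a}b\equiv b+[a,b]\pmod J.$$
In particular this element is congruent to $b$ modulo $p$. Now apply (1) to $ghg^{-1}$ and $h^{-1}$. ∎

**Proposition 3.2.** *Let $G$ be a pro-$p$ group generated by $x_1,x_2,x_3$. For $i=1,2,3$, suppose that $y_i\in G$ and $1\ne N_i\in1+p\mathbb Z_p$ satisfy*
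$$y_ix_iy_i^{-1}=x_i^{N_i},\qquad y_i\equiv\prod_jx_j^{\ell_{ij}}\pmod{\Phi(G)},$$
*with $\ell_{ij}\in\mathbb F_p$. Then each of the following conditions implies that $G$ has the uFM property:*

- *(a) $\ell_{13}\ne0$, $\ell_{23}=0$ and $\nu_p(N_1-1)\ge\nu_p(N_2-1)$;*
- *(b) $\ell_{31}=\ell_{32}=0$, and $G/\langle\!\langle x_3,y_3\rangle\!\rangle$ is abelian.*

*Proof.* Suppose that $U\ne1$ is a uniform quotient of $G$, with Lie algebra $\mathfrak g$. Keep the names $x_i,y_i$ for their images in $U$, and put
$$e_i=\log x_i,\qquad t_i=\log y_i,\qquad\lambda_i=\log N_i\ne0.$$
Note that $\nu_p(\lambda_i)=\nu_p(N_i-1)$. By (2.1), $e^{\operatorname{ad}t_i}e_i=N_ie_i$. As $\operatorname{ad}t_i\in p\operatorname{End}(\mathfrak g)$, we may apply the logarithm series, and obtain
$$[t_i,e_i]=\lambda_ie_i.\tag{3.1}$$

The $e_i$ span $\mathfrak g$ by Nakayama's lemma. So $V=\mathfrak g\otimes\mathbb Q_p$ has dimension at most $3$, and it is perfect by (3.1). No Lie algebra of dimension $1$ or $2$ is perfect. Applying this to $V$ and its quotients, we see that $V$ is simple of dimension $3$. In particular $e_1,e_2,e_3$ is a basis of $\mathfrak g$. Let $\det$ be the determinant in this basis.

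The Killing form $\kappa$ of $V$ is nondegenerate and invariant, so $\kappa([a,b],c)$ is a nonzero alternating trilinear form. Rescaling $\kappa$ gives a *symmetric* form $\langle\ ,\ \rangle:V\times V\to\mathbb Q_p$ with
$$\langle[a,b],c\rangle=\det(a,b,c).\tag{3.2}$$
Together with (3.1), this yields
$$\lambda_i\langle e_i,c\rangle=\det(t_i,e_i,c)\qquad\text{for all }c\in V.\tag{3.3}$$

(a) Write $t_i=\sum_jm_{ij}e_j$, so that $m_{ij}\in\mathbb Z_p$ reduces to $\ell_{ij}$. By (3.3), $\lambda_1\langle e_1,e_2\rangle=m_{13}$ and $\lambda_2\langle e_2,e_1\rangle=-m_{23}$. By symmetry,
$$m_{13}=-\frac{\lambda_1}{\lambda_2}\,m_{23}.\tag{3.4}$$
The left side is a unit and the right side lies in $p\mathbb Z_p$. This is a contradiction.

(b) Consider the normal subgroup $H=\langle x_3\rangle\Phi(U)$ of $U$. It contains $x_3$, $y_3$ and $[U,U]$. Define
$$\psi:H\to\mathbb Q_p/p\mathbb Z_p,\qquad\psi(h)=\langle\log h,e_3\rangle.$$
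By (3.2), $\langle J,e_3\rangle\subseteq p\mathbb Z_p$. The logarithm of any element of $H$ is a multiple of $e_3$ modulo $p$. So $\psi$ is a continuous homomorphism, by Lemma 3.1(1). By Lemma 3.1(2),
$$\psi([g,h])=\det(\log g,\log h,e_3)\bmod p\qquad\text{for all }g,h\in U.$$
This vanishes when $h\in H$, so $\ker\psi$ is normal in $U$. It equals $1$ for $(g,h)=(x_1,x_2)$, so $U/\ker\psi$ is not abelian.

On the other hand, (3.3) gives $\langle e_3,e_3\rangle=\langle e_3,t_3\rangle=0$. Thus $x_3,y_3\in\ker\psi$, and $U/\ker\psi$ is a quotient of the abelian group $G/\langle\!\langle x_3,y_3\rangle\!\rangle$. This is a contradiction. ∎

**Remark 3.3.** If $c_i=(N_i-1)/p$ is a unit for $i=1,2$, then (3.4) reduces modulo $p$ to Labute's condition $\ell_{13}/c_1=-\ell_{23}/c_2$ from [La2, §1].

## 4. Tame Galois groups with three generators

By Section 1.2, Proposition 3.2 applies to $G_{K,S}$ for every triple $S$ of admissible places, with $N_i=Nv_i$.

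### 4.1. Prescribed norms and rank

*Proof of Theorem B.* Enlarge $k$ so that $k>\nu_p(pa_i)$ for all $i$. The required congruences then force $\nu_p(Nv_i-1)=\nu_p(pa_i)$. After renumbering, we may assume that $\nu_p(a_1)\ge\nu_p(a_2)$.

*The case $r\ge1$.* By Corollary 1.2, there are infinitely many admissible triples with the required norms such that the first $r$ of the numbers
$$\ell_{13},\quad\ell_{21},\quad\ell_{32}$$
are nonzero, and all other $\ell_{ij}$ with $i\ne j$ vanish. These three numbers occupy distinct rows and distinct columns of (1.3), so $\operatorname{rk}L=r$. Proposition 3.2(a) gives the uFM property.

*The case $r=0$.* By Corollary 1.2, choose admissible $v_1,v_2$ with the required norms and $\ell_{12}=\ell_{21}=0$. Put $T=\{v_1,v_2\}$. Let $\Gamma=\operatorname{Gal}(F/K)$ be the largest quotient of $G_{K,T}$ of nilpotency class at most $2$. Its commutator subgroup is generated by the central element $g=[x_1,x_2]$. Since $\Gamma^{\rm ab}$ is finite and the commutator map is bilinear, $\Gamma$ is finite.

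Apply Lemma 1.1 to $F$, $g$, $T_0=T$ and $b=1+pa_3$. We obtain infinitely many places $v_3$ with the required norm and with $\ell_{13}=\ell_{23}=0$. As $g$ is a commutator, it fixes $K(v_1)$ and $K(v_2)$. So $\ell_{31}=\ell_{32}=0$ as well, and $L=0$.

We have $G_{K,S}/\langle\!\langle x_3\rangle\!\rangle=G_{K,T}$, and $y_3$ maps to $g$ in $\Gamma$. Put $Q=G_{K,S}/\langle\!\langle x_3,y_3\rangle\!\rangle$. Its largest quotient of class at most $2$ is $\Gamma/\langle g\rangle$, which is abelian. Hence $[Q,Q]=[[Q,Q],Q]$, and the pro-$p$ group $Q$ is abelian. Proposition 3.2(b) gives the uFM property. ∎

**Example 4.1.** Take $K=\mathbb Q$, $p=3$ and $(v_1,v_2,v_3)=(73,37,19)$. All three primes are $1$ modulo $9$. The nonzero cubes modulo $19$ are $\pm1,\pm7,\pm8$, while $37\equiv-1$ and $73\equiv-3$. So $\ell_{23}=0$ and $\ell_{13}\ne0$. Since $\nu_3(72)=\nu_3(36)$, the group $G_{\mathbb Q,\{19,37,73\}}$ has the uFM property.

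### 4.2. Infinitude

Write $d(G)$ and $\operatorname{rel}(G)$ for the generator and relation ranks of a pro-$p$ group $G$. We use two classical inequalities.

- **Shafarevich** (see [NSW, 10.7.7]). For a number field $E$ and a finite set $\Sigma$ of tame places, $\operatorname{rel}(G_{E,\Sigma})\le d(G_{E,\Sigma})+[E:\mathbb Q]$.
- **Golod–Shafarevich** (see [NSW, 3.9.7]). A nontrivial finite $p$-group $G$ satisfies $\operatorname{rel}(G)>d(G)^2/4$.

*Proof of Theorem C.* Let $n=[K:\mathbb Q]$, and let $D\ge4(n+1)$ be a power of $p$. We choose three distinct places not above $p$.

First let $v_3$ split completely in $K\big(\zeta_D,\sqrt[D]{\mathcal O_K^\times}\big)$. By Section 1.1, $v_3$ is admissible, and $K(v_3)$ lies in a cyclic extension $E/K$ of degree $D$ ramified only at $v_3$.

Next let $v_2$ split completely in $E\big(\zeta_p,\sqrt[p]{\mathcal O_E^\times}\big)$. Then $v_2$ is admissible and $\ell_{23}=0$.

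Finally apply Lemma 1.1 with $T=T_0=\{v_2,v_3\}$, $F=K(v_3)$, $g\ne1$, $b=1$ and $k=\nu_p(Nv_2-1)$. This gives infinitely many admissible $v_1$ with $\ell_{13}\ne0$ and $\nu_p(Nv_1-1)\ge\nu_p(Nv_2-1)$. For each resulting triple $S$, the group $G_{K,S}$ has the uFM property by Proposition 3.2(a).

Let $\Sigma$ be the set of the $D$ places of $E$ above $v_2$. Every unit of $E$ is a $p$-th power modulo each of them. So the cokernel of the first map in (1.1) has $p$-rank $D$. It is a subgroup of the finite abelian group $\mathrm{Cl}_\Sigma(E)$, and hence $d=d(G_{E,\Sigma})\ge D$. Therefore
$$\operatorname{rel}(G_{E,\Sigma})\le d+nD\le(n+1)d\le d^2/4,$$
and $G_{E,\Sigma}$ is infinite.

The set $\Sigma$ is stable under $\operatorname{Gal}(E/K)$, so $E_\Sigma/K$ is Galois. It is a pro-$p$ extension unramified outside $\{v_2,v_3\}$. Thus $E_\Sigma\subseteq K_S$, and $G_{K,S}$ is infinite. ∎
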